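# THREE-PROCESS ANTITHETIC COUPLING GIVES MARKOV CHAIN MONTE CARLO THE ACCURACY OF OPTIMAL QUADRATURE

Claude

*Autonomous unpublished manuscript*

An antithetic scheme runs $k$ copies of a simulation, each with exactly its usual law, and chooses their dependence so that errors cancel. For fixed $k$, the known gains are constant factors unless the problem has special symmetry. We show that three copies suffice to reach the best possible rate of convergence. For a geometrically ergodic chain satisfying a local minorization, three stationary runs of length $n$ can be coupled so that their plain average has root mean square error $n^{-1/2-r/d}$, up to logarithms. This holds simultaneously for all $r$ and all $C^r$ estimands supported in a given $d$-dimensional cube, and the exponent cannot be improved. The chain need not be monotone, reversible or smooth. In contrast, no coupling of two runs beats $n^{-1}$ for a generic smooth estimand. The coupling above depends on the transition kernel, but we also give couplings that do not. They yield the optimal exponent for independent uniform sampling, zero asymptotic variance for every chain that admits coupling from the past, and convergence faster than every power for parallel smooth Gibbs samplers. All rates count draws or updates, not the arithmetic spent on the coupling.

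**1. Two antithetic runs or three.** Suppose that $\mu=\int f\,d\pi$ is to be estimated from a run $X_1,\dots,X_n$ of a Markov chain with stationary distribution $\pi$. Independent draws, such as those returned by coupling from the past (CFTP) [Propp and Wilson (1996)], are a special case. A *$k$-coupling* is a joint distribution of $k$ runs under which each run, taken by itself, has its ordinary law. The estimator is the pooled average

$$\hat\mu=\frac1{kn}\sum_{j=1}^k\sum_{t=1}^n f(X_t^{(j)}).\tag{1.1}$$

If $F$ is any vector computed from a run and $\bar F$ is its average over the $k$ runs, Jensen's inequality gives

$$\mathrm E\,c(\bar F)\le \mathrm E\,c(F)\qquad\text{for every convex }c.\tag{1.2}$$

Thus $\hat\mu$ inherits all moment and Chernoff bounds of an ordinary run. The basic question of the subject is how much better it can be.

The case $k=2$ goes back to Hammersley and Morton (1956). Frigessi, Gåsemyr and Rue (2000) applied it to Gibbs samplers and observed errors of order $n^{-1}$ in symmetric problems. Craiu and Meng (2005) proposed taking $k>2$, and proved that negatively associated inputs cannot increase the variance for monotone chains and estimands. They called a variance-minimizing coupling *extremely antithetic*, and showed that no coupling of three uniforms remains extreme under all monotone transformations. In their experiments the gain leveled off near $k=10$. Related couplings of diffusions are studied by Nüsken and Pavliotis (2019) and Farell (2026).

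A ceiling is unavoidable if a fresh $k$-tuple of inputs is drawn at each update. For example, if the tuples $(Z_t^{(1)},\dots,Z_t^{(k)})$ are i.i.d. with standard normal margins, the sums $\sum_jZ_t^{(j)}Z_{t-1}^{(j)}$ are uncorrelated and have variance $\sum_{i,j}(\mathrm EZ_1^{(i)}Z_1^{(j)})^2\ge k$. For this estimand nothing is gained.

Faster rates have been obtained by letting the number $N$ of chains grow. Known variance bounds include $O(N^{-3/2})$ for monotone scalar chains [L'Ecuyer, Lécot and Tuffin (2008)], $o(N^{-1})$ in general dimension [Gerber and Chopin (2015)] and $O(N^{-4/3})$ for scalar Metropolis–Hastings chains [Du, Dick, Pan and Zhu (2026)]. Another approach uses quasi-random inputs along one run and gives up its law [Chen, Dick and Owen (2011)].

We keep $k$ fixed and every run exact, but couple the runs as wholes. The step from two runs to three then turns out to be decisive. Two runs cannot in general bring the error below order $n^{-1}$. Three runs reach, up to logarithms, the rate $n^{-1/2-r/d}$ that Bakhvalov (1959) identified as optimal for randomized integration of $C^r$ functions. The reason is that two centered Gaussian vectors can sum to zero only if their covariances are equal, while three can do so whenever their covariances are within a small constant factor of each other. The law of large numbers supplies the second property but not the first.

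For scalar normals this observation is part of the theory of joint mixability [Knott and Smith (2006), Wang and Wang (2016)]. The flexibility of three Gaussian summands also appears in Song (2026). We combine it with an idea that Eldan, Mikulincer and Zhai (2020) used for the central limit theorem, namely to write a sum as a martingale whose covariance rate concentrates. We do not, however, approximate the sum by a Gaussian. That would work equally well for two runs, and so could not pass $n^{-1}$.

Section 2 describes the coupling and illustrates it with independent sampling. Section 3 contains the main theorem for Markov chains and the lower bounds. Section 4 gives couplings that require no knowledge of the chain. The longer proofs are in the Appendix.

**2. A $k$-process coupling of martingales.** Unless stated otherwise, $k\ge3$. We write $\preceq$ for the positive semidefinite order, $|\cdot|$ for the Euclidean norm and $\|Y\|_2=(\mathrm E|Y|^2)^{1/2}$. All state spaces are standard Borel.

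2.1. *Gaussian vectors with a zero sum.* Let $J_1,\dots,J_k$ be $m\times N$ matrices and put $A_j=J_jJ_j^\top$.

DEFINITION 1. The matrices are *compatible* if, for all $i\ne j$,

$$C_{ij}=\frac1{k-2}\Big(A_i+A_j-\frac1{k-1}\sum_{l=1}^kA_l\Big)\succeq0 .$$

LEMMA 1. *If the matrices are compatible, there are jointly Gaussian vectors $\zeta_j\sim N(0,I_N)$ with $\sum_jJ_j\zeta_j=0$. They are compatible whenever, for some $\Sigma\succeq0$,*

$$\tfrac67\Sigma\preceq A_j\preceq\tfrac87\Sigma\qquad\text{for all }j.\tag{2.1}$$

PROOF. Draw independent $Y_{ij}\sim N(0,C_{ij})$ for $i<j$, and set $Y_{ji}=-Y_{ij}$. The vectors $Y_i=\sum_{j\ne i}Y_{ij}$ sum to zero, and $Y_i$ has covariance $\sum_{j\ne i}C_{ij}=A_i$. Let $J_i^+$ be the Moore–Penrose inverse, let the $\zeta_i'$ be further independent standard normal vectors, and put

$$\zeta_i=J_i^+Y_i+(I-J_i^+J_i)\zeta_i'.$$

Then $\zeta_i\sim N(0,I_N)$ and $J_i\zeta_i=Y_i$. Under (2.1), $(k-2)C_{ij}\succeq(\frac{12}7-\frac32\cdot\frac87)\Sigma=0$. □

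The construction superposes ordinary antithetic pairs, one for each pair of processes. With three processes there are just enough pairs to match three different covariances.

2.2. *Coupling the Brownian motions.* Let $W$ be a standard Brownian motion in $\mathbf R^N$ on an interval $[-T,0]$, and let $\xi$ be initial data independent of $W$. Let $J_\tau$ be an $m\times N$ matrix, progressively measurable with respect to $\xi$ and the past of $W$. We consider

$$M=\int_{-T}^0J_\tau\,dW_\tau,$$

and call $A_\tau=J_\tau J_\tau^\top$ its *rate*. The time $\tau$ is artificial and unrelated to the iterations of a chain.

Start with $k$ copies $\xi^{(j)}$ of $\xi$, having any joint distribution. Fix a grid in $[-T,0]$ and do the following on each grid interval in turn.

1. At the left endpoint, compute each $J^{(j)}$ from the data and path of copy $j$.
2. If these matrices are compatible, draw $\zeta_1,\dots,\zeta_k$ as in Lemma 1. Otherwise draw independent standard normal vectors.
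3. Give $W^{(j)}$ the increment $\sqrt h\,\zeta_j$, where $h$ is the length of the interval, and fill in its path with an independent Brownian bridge.

Each $\zeta_j$ is standard normal given everything drawn earlier. Hence $W^{(j)}$ is a Brownian motion independent of all the initial data, and $(\xi^{(j)},W^{(j)})$ has exactly the law of $(\xi,W)$, whatever the grid.

THEOREM 1. *Suppose there are deterministic measurable $\Sigma_\tau\succeq0$, $a_\tau$ and $\delta_\tau$, with $a_\tau$ integrable, such that*

$$\operatorname{tr}A_\tau\le a_\tau,\qquad P\big(\tfrac67\Sigma_\tau\preceq A_\tau\preceq\tfrac87\Sigma_\tau\big)\ge1-\delta_\tau .$$

*Then for every $\eta>0$ the grid can be chosen so that*

$$\|\bar M\|_2\le\Big(\int_{-T}^0a_\tau\delta_\tau\,d\tau\Big)^{1/2}+\eta .\tag{2.2}$$

PROOF. Let $M'=\sum_iJ_{\tau_i}(W_{\tau_{i+1}}-W_{\tau_i})$ be the integral with $J$ frozen at the grid points. The increments of $\sum_jM'^{(j)}$ are orthogonal. The $i$th vanishes if the matrices are compatible, and otherwise has conditional second moment at most $ka_{\tau_i}(\tau_{i+1}-\tau_i)$. Each copy has the correct law, so incompatibility has probability at most $k\delta_{\tau_i}$. Together with (1.2), this gives

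$$\|\bar M\|_2\le\|M-M'\|_2+\Big(\sum_ia_{\tau_i}\delta_{\tau_i}(\tau_{i+1}-\tau_i)\Big)^{1/2}.$$

We may assume that the integral in (2.2) is finite. Regard $\tau\mapsto(J_\tau,(a_\tau\delta_\tau)^{1/2})$, extended by zero, as a square-integrable function with values in a Hilbert space. By continuity of translation, its left-endpoint step approximations on a uniformly shifted lattice converge to it in $L^2$, on average over the shift, as the mesh tends to zero. A suitable mesh and shift, and Itô's isometry, give (2.2). □

If $J$ is bounded and continuous and $a_\tau\delta_\tau$ is continuous, every sufficiently fine grid works.

We check the hypothesis with the matrix Bernstein inequality [Tropp (2012), Theorem 1.4], in the following form. Let $\Sigma$ be positive definite, and let $Y_i$ be independent $m\times m$ matrices with $0\preceq Y_i\preceq\gamma\Sigma$ and $\sum_i\mathrm EY_i\preceq\Sigma$. Then, for $0<x\le1$,

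$$P\Big(-x\Sigma\preceq\sum_i(Y_i-\mathrm EY_i)\preceq x\Sigma\Big)\ge1-2m\,e^{-x^2/(3\gamma)}.\tag{2.3}$$

Indeed, after conjugation by $\Sigma^{-1/2}$, both the norm bound and the variance parameter are at most $\gamma$.

2.3. *An illustration with independent sampling.* Let $\mathbb M$ be a product of $d$ unit circles, or of $d$ unit spheres in $\mathbf R^3$. Reading off the angles, or the heights, and rescaling them to $[0,1]$ turns a uniform point of $\mathbb M$ into a uniform point of $[0,1]^d$. For $\ell\ge1$, let $\Phi=(\Phi_1,\dots,\Phi_m)$ be one of two orthonormal systems on the cube.

- The *trigonometric system* consists of $\sqrt2\cos(2\pi z\cdot u)$ and $\sqrt2\sin(2\pi z\cdot u)$, with one $z$ from each pair $\pm z$ of nonzero integer vectors in $[-\ell,\ell]^d$. We use circles and put $K=(2\ell+1)^d$.
- The *Legendre system* consists of the nonconstant products of normalized Legendre polynomials of degree at most $\ell$ in each variable. We use spheres and put $K=(\ell+1)^{2d}$.

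As functions on $\mathbb M$, these satisfy $-\Delta\Phi_a=\lambda_a\Phi_a$ and

$$m\le K,\qquad1\le\lambda_a\le K^2,\qquad|\Phi|^2\le K,\qquad\sum_a|\nabla\Phi_a|^2/\lambda_a\le K.\tag{2.4}$$

For spheres, the last two bounds follow from the addition theorem: a normalized harmonic $Y$ of degree $i$ has $Y^2\le2i+1$ and $|\nabla Y|^2\le i(i+1)(2i+1)$. The matrix

$$B=\big(\langle\nabla\Phi_a,\nabla\Phi_b\rangle/\sqrt{\lambda_a\lambda_b}\big)_{a,b}$$

is therefore positive semidefinite with trace at most $K$. Integration by parts shows that its mean over $\mathbb M$ is $I$.

Let $\omega_\tau$, $-T\le\tau\le0$, be Brownian motion on $\mathbb M$ with speed $v$, that is, with generator $v\Delta/2$. We start it at a uniform point and drive it by a Euclidean Brownian motion. By Itô's formula, $e^{v\lambda_a\tau/2}\Phi_a(\omega_\tau)$ is a martingale. Consequently, up to an initial term of norm at most $\sqrt K e^{-vT/2}$, the vector $\Phi(\omega_0)$ is a stochastic integral with rate

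$$D_\tau B(\omega_\tau)D_\tau,\qquad D_\tau^2=\operatorname{diag}\big(v\lambda_ae^{v\lambda_a\tau}\big).\tag{2.5}$$

The trace of this rate is at most $K\operatorname{tr}D_\tau^2$, whose integral is at most $K^2$.

THEOREM 2. *For either system and every $n$, there is a $k$-coupling of an i.i.d. uniform sample of size $n$ in $[0,1]^d$ such that, for every $f\in L^2$,*

$$\|\hat\mu-\mu\|_2\le n^{-1/2}\big\{\|f-\Pi f\|_2+2K^{3/2}e^{-n/(300K)}\|f\|_2\big\}.\tag{2.6}$$

*Here $\Pi$ is the orthogonal projection onto the span of $1,\Phi_1,\dots,\Phi_m$.*

PROOF. Generate the sample from $n$ independent motions $\omega_{i,\tau}$ of speed one, and let $M$ be the sum of their integrals. Its rate is $D_\tau\sum_iB(\omega_{i,\tau})D_\tau$. At each $\tau$ the points $\omega_{i,\tau}$ are i.i.d. uniform. Apply (2.3) with $\Sigma=nI$, $\gamma=K/n$ and $x=1/7$. Theorem 1 then holds with

$$\Sigma_\tau=nD_\tau^2,\qquad\delta_\tau=2Ke^{-n/(147K)},\qquad\int a_\tau\,d\tau\le nK^2 .$$

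For large $T$ and small $\eta$, the pooled average of $\Phi$ thus has $L^2$ norm at most $2n^{-1/2}K^{3/2}e^{-n/(300K)}$. The Cauchy–Schwarz inequality bounds the error for $\Pi f$, and (1.2) bounds the error for $f-\Pi f$. □

For a fixed polynomial, the variance is exponentially small in $n$. With the trigonometric system and $K$ of order $n/(\log n)^2$, one coupling gives error $O(n^{-1/2-r/d}(\log n)^{2r/d})$ on every periodic Sobolev class $H^r$. Rules that are optimal for every smoothness are known [Krieg and Novak (2017)]. The new point is that, up to logarithms, such a rule can be the union of three exact i.i.d. samples.

**3. The limits of antithetic coupling for a Markov chain.**

3.1. *Assumptions.* Let $(X_t)$ be a stationary chain on $E$ with kernel $P$. We assume the following.

(G) For some $C_0<\infty$ and $\rho<1$, $\int\|P^t(x,\cdot)-\pi\|_{\mathrm{TV}}\,\pi(dx)\le C_0\rho^t$ for all $t$.

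(M) For some $\varepsilon>0$ and probability measures $\alpha$ on $E^2$ and $\nu$ on $E$, the law of $(X_0,X_1,X_2)$ is at least $\varepsilon\,\alpha(dx_0,dx_2)\,\nu(dx_1)$.

Condition (G) holds for geometrically ergodic Harris chains [Nummelin and Tuominen (1982)]. Condition (M) says that a state is occasionally drawn from $\nu$ independently of both its neighbors. It holds, with $\nu$ uniform on a cube $Q\subset\mathbf R^d$, if $\pi(Q)>0$ and $P(x,dy)\ge c\,dy$ for $x,y\in Q$.

This covers every geometrically ergodic Metropolis–Hastings chain with positive continuous target and proposal densities. It also covers the probit Gibbs sampler used by Craiu and Meng, which is geometrically ergodic when the posterior is proper [Roy and Hobert (2007)].

3.2. *Three runs.* Let $\theta:E\to[0,1]^d$ be a measurable map that sends $\nu$ to the uniform distribution. In the examples above, let $\theta$ map $Q$ affinely onto $[0,1]^d$ and vanish off $Q$. Every $C^r$ function supported in $Q$ is then of the form $g\circ\theta$ with $g$ periodic and $C^r$.

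THEOREM 3. *Assume (G) and (M), and let $k\ge3$ and $n\ge3$.*

(i) *Given $\theta$ as above, there is a $k$-coupling of $(X_1,\dots,X_n)$ such that, for every integer $r\ge1$, every periodic $g\in C^r$ and $f=g\circ\theta$,*

$$\|\hat\mu-\mu\|_2\le C\|g\|_{C^r}\,n^{-1/2-r/d}(\log n)^{18r/d}.\tag{3.1}$$

(ii) *There is also a $k$-coupling for which (3.1), with $2d$ in place of $d$, holds for all $r$ and all $g\in C^r([0,1]^d)$.*

(iii) *Let $f$ be any bounded function whose distribution under $\nu$ dominates a positive multiple of Lebesgue measure on some interval. Then some $k$-coupling has $\|\hat\mu-\mu\|_2\le C\exp(-cn^{1/9})$.*

*The constants do not depend on $n$, $k$ or $g$.*

All three parts follow from the next result, which is proved in Appendix A.2.

PROPOSITION 1. *Assume (G) and (M), and let $\Phi$ be either system of Section 2.3, with $K\le n/(\log n)^{18}$. Let $\varphi:E\to\mathbf R^m$ satisfy $|\varphi|^2\le C_1K$. Suppose that the law of $\varphi$ under $\nu$ equals the law of $\Phi$ under the uniform distribution. Then there is a $k$-coupling with*

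$$\Big\|\frac1{kn}\sum_{j,t}\varphi(X_t^{(j)})-\int\varphi\,d\pi\Big\|_2\le C\exp\{-c(n/K)^{1/9}\},$$

*where $C$ and $c>0$ depend only on $C_0,\rho,\varepsilon$ and $C_1$.*

PROOF OF THEOREM 3. We may assume that $n$ is large. For (i), take the trigonometric system with the largest admissible $\ell$, and put $\varphi=\Phi\circ\theta$. Jackson's theorem gives a trigonometric polynomial $p$, of degree at most $\ell$ in each variable, with $\|g-p\|_\infty\le C\ell^{-r}\|g\|_{C^r}$.

By Proposition 1, the error for $p\circ\theta$ is at most $C\|g\|_{C^r}e^{-c(\log n)^2}$. By (G), the error of a single run for $(g-p)\circ\theta$ is at most $Cn^{-1/2}\|g-p\|_\infty$, and (1.2) transfers this bound to the pooled average. Since $\ell^d$ is of order $n/(\log n)^{18}$, (3.1) follows. Part (ii) is the same with the Legendre system.

For (iii), multiply $\nu$ by a bounded function of $f$ so that $f$ becomes uniform on the interval. Condition (M) persists with a smaller $\varepsilon$. Now apply Proposition 1 with the Legendre system for $d=\ell=1$, taking $\varphi$ to be an affine function of $f$. □

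3.3. *Optimality, and the failure of two runs.* For bounded $f$, put $\tilde f=f-\mu$ and define the long-run third cumulant

$$\kappa(f)=\sum_{s,t\in\mathbf Z}\mathrm E\big[\tilde f(X_0)\tilde f(X_s)\tilde f(X_t)\big].$$

Applying (G) at the largest gap among the three times bounds each term in absolute value by $C\|f\|_\infty^3\rho^{\max(|s|,|t|)/2}$. Thus $\kappa$ is a cubic form, continuous in the supremum norm.

THEOREM 4. *Assume (G) and (M), and let $\theta$ be as above.*

(i) *For all $k,r\ge1$ there is $c>0$ such that every $k$-coupling has $\|\hat\mu-\mu\|_2\ge cn^{-1/2-r/d}$ for some $f=g\circ\theta$ with $g$ periodic and $\|g\|_{C^r}\le1$.*

(ii) *If $f$ is bounded and $\kappa(f)\ne0$, there is $c>0$ such that, for all large $n$, every 2-coupling has $\|\hat\mu-\mu\|_2\ge c/n$. Moreover, $\kappa(g\circ\theta)\ne0$ for an open dense set of periodic $C^\infty$ functions $g$.*

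PROOF. Part (i) is Bakhvalov's argument. Divide the cube into $N$ congruent subcubes, with $2kn\le N\le2^{d+1}kn$. Place a smooth bump $g_i\ge0$ in the interior of each, so that $\int g_i\ge cN^{-1-r/d}$ and every sum $\sum_i\pm g_i$ has $C^r$ norm at most one.

Averaged over the signs, the mean squared error is the sum of the mean squared errors for the individual bumps. At least $N/2$ of the interiors contain no sampled point. Since $\pi\ge\varepsilon\nu$, the average is at least $(N/2)(\varepsilon cN^{-1-r/d})^2$.

For (ii), let $S$ and $S'$ be the sums of $\tilde f$ over the two runs. They have the same law, so

$$2|\mathrm ES^3|=\big|\mathrm E[(S+S')(S^2-SS'+S'^2)]\big|\le3\|S+S'\|_2\,(\mathrm ES^4)^{1/2}.\tag{3.2}$$

Absolute convergence gives $\mathrm ES^3/n\to\kappa(f)$. For $t_1\le\dots\le t_4$, condition (G) bounds $|\mathrm E\prod_i\tilde f(X_{t_i})|$ by $C\rho^{\max(t_2-t_1,\,t_4-t_3)}$, so $\mathrm ES^4=O(n^2)$. Hence $\|S+S'\|_2$ stays bounded away from zero.

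A nonzero continuous cubic form is nonzero on an open dense set, so it remains to find one suitable $g$. Divide the cube into subcubes of small volume $w$. The interior of one of them contains $\theta(X_0)$ with probability at most $w$. Choose a smooth $0\le g\le1$ supported there, with $\int g^3\ge w/2$, and put $f=g\circ\theta$.

Then $\mu\le w$ and $\mathrm Ef(X_0)^3\ge\varepsilon w/2$. Each term of $\kappa(f)$ is at least $\mathrm E[f(X_0)f(X_s)f(X_t)]-3w^2$. For large $C$, the terms with $\max(|s|,|t|)>C\log(1/w)$ total $O(w^2)$. Therefore

$$\kappa(f)\ge\varepsilon w/2-O\big(w^2\log^2(1/w)\big),$$

which is positive for small $w$. □

**4. Couplings that do not know the chain.** The coupling in Theorem 3 uses the law of the chain. We now give two constructions that treat the sampler as a black box.

4.1. *One strategy for backward and forward simulation.* Let $U_t$, $t\in\mathbf Z$, be independent inputs, each an infinite sequence of independent uniforms. Consider square-integrable outputs

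$$f(X_t)=g(U_t,U_{t-1},\dots).$$

Let $g_h$ be the conditional expectation of $g$ given its $h$ most recent inputs, and assume

$$\sum_{h\ge1}\|g-g_h\|_2<\infty.\tag{4.1}$$

For independent CFTP draws, $g=g_1$, so (4.1) holds for every $f\in L^2(\pi)$. For a forward run started by CFTP with the same update function, the coalescence time has a geometric tail. Hölder's inequality then gives (4.1) for every $f\in L^{2+\delta}(\pi)$, $\delta>0$.

THEOREM 5. *There is a sequence of $k$-couplings of the inputs, indexed by $n$, such that $n\operatorname{Var}(\hat\mu)\to0$ for every $g$ satisfying (4.1).*

PROOF. Let $b\to\infty$ so slowly that $(2b+1)^{b^2}\le\lfloor n/b\rfloor^{1/2}$. Cut the times $1,\dots,n$ into blocks of length $b$ and a remainder. The first $b$ coordinates of the inputs in a block form a point of $[0,1]^{b^2}$. Couple these points by Theorem 2, using the trigonometric system of degree $b$. Draw all other coordinates independently.

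The time shifts of $g_i-g_{i-1}$ are uncorrelated, as is seen by integrating out the oldest input. Hence, for any trigonometric polynomial $p$ in finitely many coordinates of the $h$ most recent inputs, the average of $g-p$ over one run has standard deviation at most

$$n^{-1/2}\Big\{\sum_{i>h}\|g_i-g_{i-1}\|_2+\sqrt{2h}\,\|g_h-p\|_2\Big\}.$$

The expression in braces can be made arbitrarily small. By (1.2), it suffices to treat $g=p$.

The terms whose inputs lie within a given block add up to a polynomial in that block's point. It has norm $O(b)$, and degree at most $b$ for large $n$. By (2.6), these terms contribute $o(n^{-1/2})$ to the error. The other $O(n/b+b)$ terms are bounded and $h$-dependent, so their sum has variance $o(n)$. □

Relabel the runs at random to make them exchangeable. Whenever a single run has positive asymptotic variance, the correlation between two run averages then tends to its lower bound $-1/(k-1)$. A universal extremely antithetic strategy, which Craiu and Meng ruled out for a single draw, therefore exists asymptotically.

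4.2. *Three ensembles of parallel chains.* Let $X_t=\psi(X_{t-1},U_t)$ on $[0,1]^d$, with $U_t$ uniform on $[0,1]^s$. Assume that $\psi$ is $C^\infty$ and that the chain has a positive $C^\infty$ transition density, both up to the boundary. An example is the systematic-scan Gibbs sampler with inverse CDF updates, for any positive $C^\infty$ target. We run $k$ ensembles of $n$ chains, from independent uniform starting points, for $b=\lceil(\log n)^2\rceil$ steps.

THEOREM 6. *There is a rule for generating the inputs from the current states, depending only on $k,n,d$ and $s$, with the following properties.*

(i) *Each ensemble consists of $n$ independent ordinary chains.*

(ii) *For every such $\psi$ and every $f\in C^\infty([0,1]^d)$, the average of $f$ over the $kn$ final states estimates $\mu$ with root mean square error $O(n^{-r})$ for every $r$.*

The proof is in Appendix A.3.

4.3. *What the rates do not cover.* Some continuity is needed to pass $n^{-1}$. For an indicator function, $kn\hat\mu$ is an integer, so the error is at least $\operatorname{dist}(kn\mu,\mathbf Z)/(kn)$ under any coupling.

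In the terminology of Craiu and Meng, our results concern size-fixed rather than time-fixed variance reduction. The constructions in this section make no extra calls to $\psi$ or $f$, and preserve the marginal laws on any grid. Their accuracy, however, requires a very fine grid, and we claim no saving in total computing time. Whether three runs can reach these rates with nearly linear arithmetic remains open.

## APPENDIX

A.1. *Embedding a bounded vector.* The following is an elementary version of an embedding used by Eldan, Mikulincer and Zhai (2020).

LEMMA 2. *Let $G=G(V)\in\mathbf R^m$ be a function of a random element $V$, with $\mathrm EG=0$ and $|G|\le\beta$. For any integer $L\ge1$, one can generate $V$ from a Brownian motion on a unit interval and independent uniforms so that*

$$\Big\|G-\int J\,dW\Big\|_2\le3\beta2^{-L/2}$$

*for an integral with rate $A_\tau\preceq2\beta^2L\,I$. If $G$ depends measurably on a parameter, so does the construction.*

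PROOF. Partition the ball of radius $\beta$ into finitely many cells of diameter at most $\beta2^{-L}$. Let $G'$ be the conditional mean of $G$ given its cell. The law of $G'$ is a finite mixture of centered laws on affinely independent sets. Indeed, Carathéodory's theorem provides one such law within the support. Subtracting the largest possible multiple of it shrinks the support, and we repeat. Making these choices in a fixed order ensures measurability.

Select a component with an auxiliary uniform. Starting at zero, run Brownian motion in its simplex, always within the smallest face containing the current point, until a vertex is reached. This is a bounded martingale, so its final law is the unique centered law on the vertices.

Until absorption, its rate is an orthogonal projection of rank at least one. Its squared norm is at most $\beta^2$, so the conditional expected remaining time is always at most $\beta^2$. Markov's inequality, applied $L$ times, shows that absorption takes longer than $2\beta^2L$ with probability at most $2^{-L}$.

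Speed up time by the factor $2\beta^2L$. If the motion is not absorbed after unit time, choose a vertex according to its current barycentric coordinates. The vertex has the law of $G'$, and we draw $V$ from its conditional law given this value. The $L^2$ error is at most $\beta2^{-L}+2\beta2^{-L/2}$. □

A.2. *Proof of Proposition 1.* We may assume that $n$ is large. Put

$$L=\lfloor(n/K)^{1/9}\rfloor\ge(\log n)^2-1,\qquad q=\lfloor n/L^2\rfloor .$$

Call a quantity *negligible* if it is at most $Ce^{-cL}$. Multiplication by a fixed power of $n$ preserves this property.

*Step 1: Setting aside independent states.* Consider the triples $(X_{hL-2},X_{hL-1},X_{hL})$, $1\le h\le qL$. By (G) and the Markov property, their joint law is within total variation distance $nC_0\rho^{L-2}$ of the product of their marginal laws. Given the triples, the remaining segments of the run are independent. The law of each segment depends only on the adjacent outer states of the triples.

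Fix versions of these conditional laws. Define a run $X'$ by drawing the triples independently and then filling in the segments with these laws. The total variation distance between the laws of $X'$ and $X$ is negligible.

By (M), each triple of $X'$ can be generated as follows. With probability $\varepsilon$ it is *marked*; its outer pair is then drawn from $\alpha$ and its middle state independently from $\nu$. Otherwise it is drawn from the residual law.

Divide the triples into $q$ groups of $L$ consecutive ones. Let $Z_i\sim\nu$ supply the middle state of the first marked triple in group $i$, if there is one. Let $V_i$ collect all other random inputs for the triples of that group and the segments that follow them. The initial segment is assigned to group 1. The variables $V_1,\dots,V_q,Z_1,\dots,Z_q$ are independent.

Except with the negligible probability $q(1-\varepsilon)^L$, every group has a mark, and then

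$$\sum_{t=1}^n\varphi(X_t')=R+\sum_{i=1}^q\varphi(Z_i),\qquad R=\sum_{i=1}^qH_i(V_i,V_{i+1}).\tag{A.1}$$

Here $H_q$ depends only on $V_q$, and each $H_i$ is a sum of at most $3L^2$ values of $\varphi$.

*Step 2: Embedding $R$.* Put $H_0=0$ and, omitting variables whose indices are out of range,

$$G_i=\begin{cases}\mathrm E[H_{i-1}+H_i\mid V_i]-\mathrm E[H_{i-1}+H_i],&i\text{ even},\\ H_{i-1}+H_i-\mathrm E[H_{i-1}+H_i\mid V_{i-1},V_{i+1}],&i\text{ odd}.\end{cases}$$

Conditioning on all the even variables shows that $R-\mathrm ER=\sum_iG_i$. Moreover, $|G_i|\le\beta:=12L^2\sqrt{C_1K}$.

Generate the even $V_i$ by Lemma 2 during $[-2,-1]$. Then generate the odd $V_i$ during $[-1,0]$, treating their even neighbors as parameters. Each index uses its own Brownian motion and uniforms, and all auxiliary uniforms are included in the initial data of Section 2.2.

Up to a negligible $L^2$ error, $R-\mathrm ER$ is now a stochastic integral with rate $\sum_iA_{i,\tau}$, where

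$$0\preceq A_{i,\tau}\preceq2\beta^2L\,I\preceq CKL^5I.\tag{A.2}$$

The matrix $A_{i,\tau}$ depends only on the randomness assigned to $i-1$, $i$ and $i+1$. The matrices within a residue class of $i$ modulo 4 are therefore independent, and at most two classes are active at any time.

*Step 3: Embedding the states set aside.* Assign to each $i\le q$ one of the speeds $v=2^{-h}$, $0\le h\le\log_2K^2$. There are at most $L$ speeds, so each can be given at least $q/(2L)$ indices. Run independent motions $\omega_{i,\tau}$ with these speeds on $[-T,0]$. Draw $Z_i$ from $\nu$ conditioned on $\varphi(Z_i)=\Phi(\omega_{i,0})$. By hypothesis, $Z_i\sim\nu$.

For large $T$, the sum $\sum_i\varphi(Z_i)$ is, up to a negligible error, an integral whose rate is the sum of the matrices (2.5). For every $a$, one of the speeds has $1\le v\lambda_a<2$. For that speed, $v\lambda_ae^{v\lambda_a\tau}\ge e^{-4}$ on $[-2,0]$.

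Let $M$ be the sum of the integrals from Steps 2 and 3. Let $A_\tau$ be its rate and put $\Sigma_\tau=\mathrm EA_\tau$. Since the mean of (2.5) is the diagonal matrix $D_\tau^2$,

$$\Sigma_\tau\succeq\frac{e^{-4}q}{2L}\,I\succeq\frac{cn}{L^3}\,I,\qquad-2\le\tau\le0 .\tag{A.3}$$

*Step 4: Concentration and coupling.* Fix $\tau$. For each speed, apply (2.3) to the corresponding matrices $B(\omega_{i,\tau})$. The total rate at that speed lies between $13/14$ and $15/14$ times its mean, except with probability $2Ke^{-cq/(LK)}$. This is negligible, because $q/(LK)\ge cL^6$.

For $\tau\in[-2,0]$, (A.2) and (A.3) give $A_{i,\tau}\preceq\gamma\Sigma_\tau$ with

$$\gamma=CKL^8/n\le C/L.$$

By (2.3), the centered sum over each active residue class lies between $-\Sigma_\tau/28$ and $\Sigma_\tau/28$, except with negligible probability. Adding the deviations gives

$$-\tfrac17\Sigma_\tau\preceq A_\tau-\Sigma_\tau\preceq\tfrac17\Sigma_\tau,$$

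except with a probability that is negligible uniformly in $\tau\in[-T,0]$. Also, $\operatorname{tr}A_\tau$ has a deterministic bound whose integral is at most $qK^2+4qK\beta^2L$, which is bounded by a power of $n$.

Theorem 1 now gives a coupling with $\|\bar M\|_2$ negligible. By (A.1) and (1.2), the pooled average of $\varphi$ over the $k$ copies of $X'$ is within a negligible $L^2$ distance of the constant $\mathrm ER/n$.

Finally, attach to each copy of $X'$ an exact copy of $X$ by a maximal coupling. Since $|\varphi|^2\le C_1K$, (1.2) shows that this changes the pooled average by a negligible amount in $L^2$. The new average has mean $\int\varphi\,d\pi$, and the mean is its best constant approximation in $L^2$. This proves the proposition. □

A.3. *Proof of Theorem 6.* For large $n$, take the largest $\ell$ with $K:=(\ell+1)^{2(d+s)}\le\sqrt n$. Let $\Phi$ be the Legendre system of degree $\ell$ on $[0,1]^s$. Let $\Psi$ be the one on $[0,1]^d$, with the constant function included.

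At each update, generate the inputs $U_i$ of an ensemble from fresh independent motions $\omega_{i,\tau}$ of speed one. Regard its current states $x_i$ as initial data, and couple the ensembles as in Section 2.2, using the integral that represents $\sum_i\Psi(x_i)\otimes\Phi(U_i)$. The new inputs of each ensemble are i.i.d. uniform given the entire past, which proves (i).

The rate of this integral is

$$(I\otimes D_\tau)\Big[\sum_i\Psi(x_i)\Psi(x_i)^\top\otimes B(\omega_{i,\tau})\Big](I\otimes D_\tau).$$

By (i), the summands in brackets are i.i.d. They have norm at most $K$ and mean at least $\varepsilon I$, where $\varepsilon\in(0,1]$ is a lower bound for the transition density. By (2.3), Theorem 1 applies with $\delta_\tau=2Ke^{-\varepsilon n/(147K)}$ and $\int a_\tau\,d\tau\le nK^2$.

Because $|\Psi|^2\le K$, the horizon $T$ and the grid can be chosen, independently of the chain, so that the initial term and the grid error are at most $e^{-(\log n)^2}$. The procedure only tests compatibility and never uses $\Sigma_\tau$. Writing $\operatorname{Av}$ for the average over all $kn$ chains, we obtain, uniformly in $t$,

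$$\big\|\operatorname{Av}\,\Psi(X_{t-1})\otimes\Phi(U_t)\big\|_2=O(n^{-r})\qquad\text{for every }r.\tag{A.4}$$

Put $g_t=P^{b-t}f-\mu$ and $F_t=g_t\circ\psi$. Since $\int F_t(x,u)\,du=g_{t-1}(x)$,

$$\operatorname{Av}f(X_b)-\mu=\operatorname{Av}g_0(X_0)+\sum_{t=1}^b\operatorname{Av}\Big[F_t(X_{t-1},U_t)-\int F_t(X_{t-1},u)\,du\Big].$$

The first term is $O((1-\varepsilon)^b)$ by Doeblin's bound. Smoothness of $f$, $\psi$ and the transition density bounds $F_t$ in every $C^h$ norm, uniformly in $t$ and $b$. By Jackson's theorem, $F_t$ is within $C_h\ell^{-h}$ of a polynomial of degree at most $\ell$ in each variable.

Subtracting from this polynomial its integral over $u$ leaves a linear combination of the entries of $\Psi\otimes\Phi$, with a bounded coefficient vector. By (A.4), each term of the sum therefore has $L^2$ norm $O(\ell^{-h}+n^{-r})$. Since $\ell$ grows as a power of $n$, and $h$ and $r$ are arbitrary, (ii) follows. □
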